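\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathbb A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\K}{\mathfrak K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\gc}{\gamma_{\mathrm c}}
\newcommand{\Ups}{\Upsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
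\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the stable convergence of supercritical GMC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertacco and Hairer constructed the shape of a $\star$-scale invariant field near its extremal points and used it to identify the joint stable limits of supercritical Gaussian multiplicative chaos. We give a short proof of these results, with the same constants. The only facts about log-correlated fields that we assume come from the construction of the critical chaos. The main new ingredient is an elementary inequality for stationary fields, which replaces the tightness of the maximum and the estimates for curved barriers.
\end{abstract}

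\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gaussian multiplicative chaos (GMC) is the random measure obtained by regularising and renormalising $e^{\gamma X(x)}dx$, where $X$ is a log-correlated Gaussian field on $\R^d$. When $\gamma$ exceeds
\[
\gc=\sqrt{2d}\;,
\]
the mass sits on the highest peaks of the regularised field and the limit is atomic. Madaule, Rhodes and Vargas \cite{MRV} proved convergence in law in this regime. Bertacco and Hairer \cite{BH} then constructed the field $\Psi$ that describes a peak, and expressed the joint stable limit of several perturbed chaos measures in terms of it. This article gives a short proof of their theorems.

\paragraph{The field.}
Fix $d\ge1$ and a function $\K:\R^d\to\R$ that is smooth, radial, positive definite, supported in the unit ball, and equal to $1$ at the origin. Let $(X_t)_{t\ge0}$ be the centred Gaussian family, continuous in $t$ and smooth in space, with
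\[
\E[X_s(x)X_t(y)]=\int_0^{s\wedge t}\K\bigl(e^r(x-y)\bigr)\,dr\;.
\]
Its distributional limit $X$ is the $\star$-scale invariant field with seed $\K$. We set $X_{s,t}=X_t-X_s$ and $\CF_t=\sigma(X_s:s\le t)$, so that $\sigma(X)\subset\CF_\infty$. The fields $(X_{s,t})_{t\ge s}$ are independent of $\CF_s$, and their restrictions to two sets at distance more than $e^{-s}$ are independent.

\paragraph{The critical and supercritical measures.}
Fix $\gamma>\gc$, put $S_t=\gc t-X_t$, and define
\[
\mu_{\gc,t}(dx)=S_t(x)\,e^{-\gc S_t(x)+td}\,dx\;,\qquad
\mu_{\gamma,t}(dx)=t^{\frac{3\gamma}{2\gc}}\,e^{-\gamma S_t(x)+td}\,dx\;.
\]
These are the normalisations used in \cite{BH}. Apart from classical facts about Brownian motion, Gaussian measures and random measures, we rely only on the following result of Duplantier, Rhodes, Sheffield and Vargas. (For $\K\ge0$, a short proof is given in \cite{Lac}.)

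\begin{theorem}[{\cite[Theorem~4 and Proposition~19]{DRSV}}]\label{th:crit}
Almost surely, $\mu_{\gc,t}(f)\to\mu_{\gc}(f)$ for all $f\in C_c(\R^d)$, where $\mu_{\gc}$ is a non-negative, locally finite measure. For every bounded $D\subset\R^d$, almost surely $\inf_{t\ge0}\inf_{x\in D}S_t(x)>-\infty$.
\end{theorem}

\subsection{Overview of the proof}

In \cite{BH}, the construction of $\Psi$ follows the work of Biskup and Louidor \cite{BL} on the discrete Gaussian free field. It uses the tightness of the maximum \cite{Aco} to compare the field with a Brownian path, and then ballot and entropic repulsion estimates for curved barriers. The convergence of the measures follows \cite{MRV}. It uses boxes separated by buffer zones, several estimates and a renewal theorem from \cite{Mad,MRV}, and tail bounds for the inverse volume of near-maximal level sets. We replace all of this with three ingredients.

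\begin{enumerate}[1.]
\item \emph{One reference measure.} Seen from a high point, the field is driven by a one-dimensional path $B$. We give $B$ an explicit $\sigma$-finite law $\Q$, built from Bessel processes. The singular conditioning of \cite{BH} becomes the restriction of $\Q$ to an event of finite mass.
\item \emph{A rank inequality.} The difficulty is to show that paths $B$ with a deep minimum contribute little. For a stationary field, the origin is among the highest points of a ball with probability at most of the order of the inverse volume. After a Cameron--Martin shift, this says that a deep minimum of $B$ forces the field to be large nearby (Lemma~\ref{lm:rank}). No other lower bound on its extremes is needed.
\item \emph{A differential equation.} We condition on $\CF_s$ with $s\approx t^{9/10}$. Since $\sqrt s\gg\log t$, a flat barrier suffices after time $s$. A first moment computation then gives an approximate linear equation for the conditional Laplace transform.
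\end{enumerate}

Several of these ideas have precedents. The decomposition of the field over annuli is from \cite{BL,BH}. The measure $\Q$ is, up to a constant, one half of the penalisation measure of \cite{NRY}. The same paths describe the tip of branching Brownian motion in \cite{ABBS}, and related ones occur in \cite{Mad,BH}. Our truncation is a variant of that of A\"id\'ekon \cite{Aid}. Conditional first moments with a barrier imposed only after an intermediate time are used in \cite{BM}, and division by the total mass under a tilted law is used in \cite{HS,DY}. The differential equation is a form of the Chen--Stein method \cite{Chen}. Wong \cite{Wong} recently avoided buffer zones for the power variations of critical chaos, using Poisson approximation and mixed moment bounds, and asked whether those techniques could streamline the supercritical proof. Our argument also avoids buffer zones, and it needs no two-point estimate.

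\section{Main results}\label{sec:main}

Theorems~\ref{th:A}--\ref{th:C} and Corollary~\ref{co:D} are the three theorems and the corollary of \cite[Section~2]{BH}, supplemented by a description of the limits in terms of $\Q$. We write $\B_r$ for the closed ball of radius $e^r$ about the origin, with $\B_\infty=\R^d$, and set
\[
M_r(\phi)=\sup_{\B_r}\phi\;,\qquad M=M_\infty\;,\qquad \tau_x\phi=\phi(x+\cdot)-\phi(x)\;.
\]
The space $C(\R^d)$ carries the topology of locally uniform convergence. We also use the constants
\[
\alpha=\sqrt{2/\pi}\;,\qquad\kappa=\gc/\gamma\in(0,1)\;,\qquad\beta=\Gamma(1-\kappa)/\kappa\;.
\]

\subsection{The shape of a peak}

Let $(G_b)_{b\ge0}$ be the centred Gaussian family with $\E[G_a(x)G_b(y)]=\int_0^{a\wedge b}\K(e^{-r}(x-y))\,dr$. It lists the scales of the field starting from the finest one: for any $t$ and $x$,
\begin{equation}\label{eq:zoom}
\bigl(X_{t-b,t}(x+e^{-t}\cdot)\bigr)_{b\le t}\quad\text{has the law of}\quad(G_b)_{b\le t}\;.
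\end{equation}
The fields $Z_b(x)=G_b(x)-\int_0^b\K(e^{-r}x)\,dG_r(0)$ are uncorrelated with the Brownian motion $(G_r(0))_{r\ge0}$, hence independent of it. Given a continuous process $B$ that starts at $0$ and is independent of $Z$, define
\begin{equation}\label{eq:Ups}
\Ups_b(x)=Z_b(x)-\int_0^b\bigl(1-\K(e^{-r}x)\bigr)(dB_r+\gc\,dr)\;,\qquad\Ups=\Ups_\infty=\lim_{b\to\infty}\Ups_b\;.
\end{equation}
We will vary the law of $B$, but never that of $Z$. Under $\P$, the process $B$ is a standard Brownian motion. Then $\Ups_b$ is the Gaussian field of \cite{BH}, with mean $-\gc\fa_b(x)$ and covariance $\fa_b(x)+\fa_b(y)-\fa_b(x-y)$, where $\fa_b(x)=\int_0^b(1-\K(e^{-r}x))\,dr$.

\begin{definition}\label{def:Q}
For $\rho>0$, let $\P^\rho$ be the law under which $B+\rho$ is a three-dimensional Bessel process started at $\rho$. Let $I=-\inf_{r\ge0}B_r$. We denote by $\Q$ the $\sigma$-finite measure on $\{I<\infty\}$ such that
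\[
\Q(\,\cdot\,;I<\rho)=\rho\,\P^\rho\qquad\text{for all }\rho>0\;.
\]
\end{definition}

The consistency of this definition is checked in Section~\ref{sub:bessel}. We write $\Q[\,\cdot\,]$ for integrals against $\Q$.

\begin{theoremA}\label{th:A}
For every $\lambda>0$, the number $c_{\star,\lambda}=\Q(M(\Ups)\le\lambda)$ lies in $(0,\infty)$. Let $\tilde\Ups_\lambda$ have the law of $\Ups$ under $\Q(\,\cdot\mid M(\Ups)\le\lambda)$. Then, for every bounded continuous $\Phi:C(\R^d)\to\R$,
\[
\lim_{b\to\infty}\E[\Phi(\Ups_b)\mid M_b(\Ups_b)\le\lambda]
=\lim_{b\to\infty}\E[\Phi(\Ups)\mid M_b(\Ups)\le\lambda]=\E[\Phi(\tilde\Ups_\lambda)]\;.
\]
\end{theoremA}

\begin{theoremA}\label{th:B}
For every $\lambda>0$,
\[
\lim_{b\to\infty}\sqrt b\,\P(M_b(\Ups_b)\le\lambda)=\lim_{b\to\infty}\sqrt b\,\P(M_b(\Ups)\le\lambda)=\alpha\,c_{\star,\lambda}\;.
\]
Moreover, $c_{\star,\lambda}=\lim_{b\to\infty}\E[B_b\,;\,b^{1/6}\le B_b\le b^{5/6},\ M_b(\Ups_b)\le\lambda]$.
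\end{theoremA}

We will see that $\Ups(x)\to-\infty$ as $|x|\to\infty$, $\Q$-almost everywhere. For a continuous $\phi$ with this property, let $x_\star(\phi)$ be its maximiser (the lexicographically smallest one in case of ties), and put $\phi^\star=\tau_{x_\star(\phi)}\phi$. Let $V_\lambda(\psi)=\int e^{\gc\psi}\one_{\{\psi\ge-\lambda\}}\,dx$. As in \cite{BH}, the field $\Psi$ and the constant $a_\star$ are defined by
\begin{equation}\label{eq:Psi}
\E[\Phi(\Psi)]\propto\E\biggl[\frac{\Phi(\tilde\Ups_\lambda^\star)}{V_\lambda(\tilde\Ups_\lambda^\star)}\biggr]\;,\qquad
a_\star=\frac{\alpha\,c_{\star,\lambda}}{\gamma\,\E[V_\lambda(\Psi)]}\;.
\end{equation}

\begin{proposition}\label{pr:Psi}
The normalising constant in \eqref{eq:Psi} and the constant $a_\star$ lie in $(0,\infty)$. Neither $a_\star$ nor the law of $\Psi$ depends on $\lambda>0$.
\end{proposition}

In \cite{BH}, a countable set of thresholds $\lambda$ is excluded at this point. No exclusion is needed here.

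\subsection{Stable convergence}

\begin{assumption}\label{as:W}
For $t\ge0$, let $W_t=(W_{i,t})_{i\le n}$ be a jointly measurable $\R^n$-valued field on $\R^d$ such that:
\begin{enumerate}[(W1)]
\item $W_t$ is independent of $\CF_t$;
\item $W_t$ has the law of $W(e^t\cdot)$ for a fixed stationary field $W=(W_i)_{i\le n}$;
\item the restrictions of $W_t$ to two sets at distance more than $e^{-t}$ are independent;
\item $\E[e^{\gamma W_i(0)}]<\infty$ for all $i$.
\end{enumerate}
We take $W$ independent of $\Psi$, $B$ and $Z$.
\end{assumption}

Conditionally on $\CF_\infty$, let $(x_j,w_j)_{j\ge1}$ be the atoms of a Poisson point process on $\R^d\times(0,\infty)$ with intensity $\mu_{\gc}(dx)\,w^{-1-\kappa}dw$. Recall that $\nu_t\to\nu$ \emph{stably} with respect to a $\sigma$-field if $(\xi,\nu_t)\to(\xi,\nu)$ in law for every random variable $\xi$ measurable with respect to it. Measures carry the vague topology.

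\begin{theoremA}\label{th:C}
Under Assumption~\ref{as:W}, let $(\mathbf Z_{i,j})_{i\le n}$, $j\ge1$, be independent copies of the vector
\[
\mathbf Z_i=\int_{\R^d}e^{\gamma(\Psi(y)+W_i(y))}\,dy\;,\qquad i\le n\;,
\]
independent of everything else. Then, as $t\to\infty$,
\[
\bigl(e^{\gamma W_{i,t}}\mu_{\gamma,t}\bigr)_{i\le n}\longrightarrow
\Bigl(a_\star^{1/\kappa}\sum_{j\ge1}\mathbf Z_{i,j}\,w_j\,\delta_{x_j}\Bigr)_{i\le n}
\]
stably with respect to $\CF_\infty$, and in particular with respect to $\sigma(X)$.
\end{theoremA}

\begin{remark}
In \cite{BH}, condition (W3) is written for two points, but it is used for sets, in order to factorise over boxes \cite[Section~6.2]{BH}. The theorem requires this reading. Indeed, let $n=1$ and let $W^{(N)}$ be centred Gaussian with covariance $\K(N\cdot)$. As $N\to\infty$, the corresponding moment $\E[\mathbf Z_1^\kappa]$ tends to $e^{\kappa\gamma^2/2}\E[(\int e^{\gamma\Psi})^\kappa]$. By Jensen's inequality, this strictly exceeds its value for $N=1$. Now choose between $W^{(1)}$ and $W^{(N)}$, for a large $N$, by a fair coin. The resulting field satisfies the two-point condition. But by Theorem~\ref{th:C} the limit is a mixture of two different conditionally stable laws, rather than the conditionally stable law with the averaged constant.
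\end{remark}

\subsection{The measure-valued process}

Let $(X'_r)_{r\ge0}$ be a copy of $(X_r)_{r\ge0}$ independent of $\Psi$, and put $\Psi_r=(\Psi+X'_r)(e^{-r}\cdot)-\gc r$.

\begin{corollaryA}\label{co:D}
Let $(\Psi_{r,j})_{r\ge0}$, $j\ge1$, be independent copies of $(\Psi_r)_{r\ge0}$, independent of everything else. As $t\to\infty$, the finite-dimensional marginals of $(\mu_{\gamma,t+r})_{r\ge0}$ converge $\CF_\infty$-stably to those of
\[
\Bigl(a_\star^{1/\kappa}\sum_{j\ge1}\Bigl(\int_{\R^d}e^{\gamma\Psi_{r,j}(y)}\,dy\Bigr)w_j\,\delta_{x_j}\Bigr)_{r\ge0}\;.
\]
\end{corollaryA}

\begin{proof}
We have $\mu_{\gamma,t+r}=(1+r/t)^{3\gamma/(2\gc)}e^{\gamma(X_{t,t+r}-\gc r)+rd}\mu_{\gamma,t}$. Apply Theorem~\ref{th:C} with $W_{i,t}=X_{t,t+r_i}$, and absorb the factor $e^{rd}$ by a change of variables.
\end{proof}

\subsection{Outline}
Section~\ref{sec:prelim} contains standard estimates. Theorems~\ref{th:A} and~\ref{th:B} are proved in Section~\ref{sec:local}, and Proposition~\ref{pr:Psi} in Section~\ref{sec:shift}. Section~\ref{sec:laplace} proves Theorem~\ref{th:C} from a truncation statement, Proposition~\ref{pr:trunc}, which is established in Section~\ref{sec:trunc}.

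\section{Background and preliminaries}\label{sec:prelim}

We fix notation, recall some facts about Bessel processes, and prove two routine bounds on the fields.

\subsection{Notation}
We write $a\lesssim b$ for $a\le Cb$. The positive constants $C$ and $c$ may depend on $d$, $\K$, $\gamma$ and on parameters that have been declared fixed. A family of random variables has \emph{Gaussian tails} if their $L^p$ norms are $\lesssim\sqrt p$ for all $p\ge1$. Lebesgue measure is denoted by $|\cdot|$, and $\A_j=\B_{j+1}\setminus\B_j$.

For lower bounds we use the level that a function reaches on a set of volume $|\B_0|$,
\[
N_r(\phi)=\sup\bigl\{a:|\{x\in\B_r:\phi(x)\ge a\}|\ge|\B_0|\bigr\}\;,\qquad r\in[0,\infty]\;.
\]
It is non-decreasing in $r$ and $1$-Lipschitz for the supremum norm on $\B_r$. It satisfies
\begin{equation}\label{eq:N}
\inf_{\B_0}\phi\le N_r(\phi)\le M_r(\phi)\;,\qquad\int_{\B_r}e^{\gamma\phi}\ge|\B_0|\,e^{\gamma N_r(\phi)}\;.
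\end{equation}
For upper bounds we tile $\R^d$ by cubes of diameter $1$, called \emph{cells}, and set $\Sigma_A(\phi)=\sum_{\square}\sup_{\square\cap A}e^{\gc\phi}$, where the sum runs over the cells that meet $A$. Since $z\mapsto z^\kappa$ is subadditive,
\begin{equation}\label{eq:Sigma}
\sup_Ae^{\gc\phi}\le\Sigma_A(\phi)\;,\qquad\Bigl(\int_Ae^{\gamma\phi}\Bigr)^\kappa\le\Sigma_A(\phi)\;.
\end{equation}

\subsection{Bessel processes}\label{sub:bessel}
Under $\P^\rho$ we write $B=|\omega|-\rho$, where $\omega$ is a Brownian motion in $\R^3$ with $|\omega_0|=\rho$. Let $\P_b^{\rho,v}$ be the law of $B$ on $[0,b]$ given $|\omega_b|=v$. Under this law and given $\omega_b$, the process $\omega$ is a Brownian bridge. The following facts are classical; see \cite{RY} for (B1) and (B2).
\begin{enumerate}[(B1)]
\item On $\sigma(B_r:r\le b)$, the density of $\rho\,\P^\rho$ with respect to $\P$ is $(B_b+\rho)\one_{\{\min_{[0,b]}B>-\rho\}}$. Under $\P^\rho$, the process $|\omega|$ visits $a\in(0,\rho)$ with probability $a/\rho$.
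\item A Brownian bridge of length $b$ from $0$ to $v-\rho$ stays above $-\rho$ with probability $1-e^{-2\rho v/b}$, and its law given this event is $\P_b^{\rho,v}$. The product of this probability and the density of $B_b$ at $v-\rho$ is
\[
\fp_b(\rho,v)=(2\pi b)^{-1/2}e^{-(v-\rho)^2/(2b)}\bigl(1-e^{-2\rho v/b}\bigr)\le\alpha\rho v\,b^{-3/2}\;.
\]
\item If $\rho+v\le\sqrt b$, the first half of the bridge $\omega$ has density at most $2^{3/2}e^{1/2}$ with respect to Brownian motion started at $\omega_0$. The same holds for the reversed second half, started at $\omega_b$. (The density is a ratio of two heat kernels.)
\item Under $\P^\rho$, the mean of $|\omega_b|^{-2}$ is at most $1/b$. Hence, by (B1), $\P^\rho(\inf_{r\ge b}|\omega_r|\le a)\le a/\sqrt b$.
\item A Gaussian vector in $\R^3$ with mean $m$ and covariance $\sigma^2\mathrm{Id}$ has norm at most $a$ with probability $\lesssim(a/(\sigma\vee|m|))^3$.
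\end{enumerate}

Let $\rho'<\rho$. By (B1), the $\P^\rho$-probability of $\{I<\rho'\}$ given $B|_{[0,b]}$ is $\one_{\{\min_{[0,b]}B>-\rho'\}}(B_b+\rho')/(B_b+\rho)$. Thus $\rho\,\P^\rho(\,\cdot\,;I<\rho')=\rho'\,\P^{\rho'}$, and Definition~\ref{def:Q} is consistent. Note that $\Q(\lfloor I\rfloor=y)=1$ for each integer $y\ge0$.

By (B1) and the Markov property, $\Q(\,\cdot\,;I<\rho)$ is obtained by running a Brownian motion killed at $-\rho$ up to time $1$, and giving the subsequent increments the measure $\Q(\,\cdot\,;I<\rho+B_1)$. Letting $\rho\to\infty$, we get, for $\Phi_1,\Phi_2\ge0$,
\begin{equation}\label{eq:product}
\Q\bigl[\Phi_1(B|_{[0,1]})\,\Phi_2(B_{1+\cdot}-B_1)\bigr]=\E[\Phi_1(B|_{[0,1]})]\;\Q[\Phi_2(B)]\;.
\end{equation}

\subsection{Some properties of the fields}
Tilting by $e^{\gc G_b(0)-bd}$ adds the drift $\gc$ to $(G_a(0))_{a\le b}$ and leaves $Z$ unchanged. Hence
\begin{equation}\label{eq:tilt}
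\E\Bigl[e^{\gc G_b(0)-bd}\,\Phi\bigl((G_a(0)-\gc a,\ G_a-G_a(0))_{a\le b}\bigr)\Bigr]=\E\bigl[\Phi\bigl((B_a,\Ups_a)_{a\le b}\bigr)\bigr]\;.
\end{equation}
For real $j\ge0$ and $b\in[j,\infty]$, let $\Delta_{j,b}=e^j\sup_{\B_{j+1}}|\nabla(\Ups_b-\Ups_j)|$. All our fields $\Ups_b$ vanish at the origin, so
\begin{equation}\label{eq:Delta}
|\Ups_b(x)-\Ups_j(x)|\le e^{-j}|x|\,\Delta_{j,b}\quad\text{on }\B_{j+1}\;,\qquad N_r(\Ups_b)\ge-\Delta_{0,b}\;.
\end{equation}

\begin{lemma}\label{lm:reg}
The variables $\Delta_{j,b}$ have Gaussian tails, uniformly in $j$ and $b$, and uniformly over the laws $\P$, $\P^\rho$ and $\P_t^{\rho,v}$ with $b\le t$ and $\rho+v\le t$.
\end{lemma}

\begin{proof}
The field $(Z_b-Z_j)(e^j\cdot)$ has the law of $Z_{b-j}$. For any multi-index $\nu\ne0$, we have $\operatorname{Var}\partial^\nu Z_a(x)\le\operatorname{Var}\partial^\nu G_a(x)\le C_\nu$, uniformly in $a$ and $x$. By Sobolev embedding, $\sup_{\B_1}|\nabla Z_a|\lesssim\sum_{1\le|\nu|\le d+2}\int_{\B_1}|\partial^\nu Z_a|$, which has Gaussian tails by Minkowski's inequality.

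The function $r\mapsto e^{-r}\nabla\K(e^{-r}x)$ and its derivative are $O(e^{-r})$, uniformly in $x$. After an integration by parts, the integral in \eqref{eq:Ups} therefore contributes at most
\[
C+C\int_j^\infty e^{-(r-j)}|B_{r\wedge b}-B_j|\,dr
\]
to $\Delta_{j,b}$. Under each of the laws, $|B_r-B_j|$ is bounded by the norm of a (conditionally) Gaussian vector whose mean and coordinate variances are at most $r-j$. We conclude by Minkowski's inequality again. The same bounds give the existence of the limit in \eqref{eq:Ups}.
\end{proof}

\begin{lemma}\label{lm:crude}
If $A$ meets $m$ cells, then $\E[\Sigma_A(G_b-\gc b)]\lesssim m\,e^{-bd}$ for all $b\ge0$.
\end{lemma}

\begin{proof}
By stationarity and \eqref{eq:tilt}, each cell contributes at most $e^{-2bd}\E[e^{\gc M_0(G_b)}]=e^{-bd}\E[e^{\gc M_0(\Ups_b)}]$. Since $M_0(\Ups_b)\le\Delta_{0,b}$, the last expectation is bounded.
\end{proof}

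\section{Local structure of the peaks}\label{sec:local}

We first show that $\Ups_b$ decays when $B$ is bounded below, and then that a deep minimum of $B$ makes $\Ups_b$ large somewhere. Theorems~\ref{th:A} and~\ref{th:B} follow from these two facts.

\subsection{Decay at large distances}

\begin{lemma}\label{lm:decay}
Fix $L>0$. Consider either $\P^L$ with any $b\le\infty$, or $\P_b^{L,v}$ with $\frac12b^{2/5}\le v\le b-L$. For $k\ge2$, with probability at least $1-Ck^{-1/6}$,
\[
\Sigma_{\A_j}(\Ups_b)\le e^{-\gc(\log j)^2}\qquad\text{for all integers }j\in[k,b]\;.
\]
In particular, $\Q$-almost everywhere, $\Ups(x)\to-\infty$ as $|x|\to\infty$ and $\int e^{\gamma\Ups}<\infty$.
\end{lemma}

\begin{proof}
We may assume that $k$ is large. On $\A_j$ we have $\K(e^{-r}\cdot)=0$ for $r\le j$, so that $Z_j=G_j$ and $\Ups_j=Z_j-\gc j-B_j$ there. By \eqref{eq:Delta},
\[
\Sigma_{\A_j}(\Ups_b)\le\Sigma_{\A_j}(Z_j-\gc j)\,e^{\gc(e\Delta_{j,b}-B_j)}\;.
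\]
By Lemmas~\ref{lm:crude} and~\ref{lm:reg}, the first factor is at most $j^2$ and $\Delta_{j,b}\le\log j$, except with probability $O(j^{-2})$. Next, the standard deviation or the mean of $\omega_j$ has size at least $cj^{2/5}$. (For the bridge, use the former if $j\le b/2$ and the latter otherwise.) So (B5) gives $B_j\ge2(\log j)^2$, except with probability $O((\log j)^6j^{-6/5})$. A union bound over $j\ge k$ proves the estimate. The last assertion follows from \eqref{eq:Sigma}.
\end{proof}

\subsection{The cost of a deep minimum}

The next lemma is the central estimate of the article.

\begin{lemma}\label{lm:rank}
For all $j\ge1$ and $a,y\ge0$,
\[
\P\bigl(B_j\le-y,\ N_j(\Ups_j)<a\bigr)\lesssim e^{a^2-\gc y/2}\;.
\]
\end{lemma}

\begin{proof}
Let $A=\frac12\B_j$, and define the rank of $z\in A$ to be $|\{x\in A:G_j(x)\ge G_j(z)\}|$. The points of rank at most $w$ form an increasing union of superlevel sets of volume at most $w$, so they occupy a volume at most $w$. Since $A\subset z+\B_j$ for $z\in A$, averaging over $z$ and using stationarity gives
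\begin{equation}\label{eq:rank}
\P\bigl(|\{x\in\B_j:G_j(x)\ge G_j(0)\}|\le w\bigr)\le w/|A|\lesssim w\,e^{-jd}\;.
\end{equation}

Let $\P'$ have density $\exp(-\gc B_j-aB_1-jd-a\gc-a^2/2)$ with respect to $\P$. Under $\P'$, the process $B_r+\gc r+a(r\wedge1)$ is a Brownian motion on $[0,j]$. Hence $\Ups_j-a\fa_1$ has the law of $G_j-G_j(0)$. Now $\fa_1=1$ outside $\B_1$, so $N_j(\Ups_j)<a$ implies
\[
|\{x\in\B_j:\Ups_j(x)-a\fa_1(x)\ge0\}|\le|\B_0|+|\B_1|\;.
\]
By \eqref{eq:rank}, we get $\P'(N_j(\Ups_j)<a)\lesssim e^{-jd}$. The factors $e^{-jd}$ cancel, leaving
\[
\E\bigl[e^{-\gc B_j-aB_1};N_j(\Ups_j)<a\bigr]\lesssim e^{a\gc+a^2/2}\;.
\]
Since $\E[e^{aB_1}]=e^{a^2/2}$, the Cauchy--Schwarz inequality yields $\E[e^{-\gc B_j/2};N_j(\Ups_j)<a]\lesssim e^{a^2}$. Markov's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lm:dip}
For $y,m\ge1$ and $b\in[m,\infty]$, the event $\CE=\{\min_{[0,m]}B\le-y,\ N_m(\Ups_b)<y^{1/3}\}$ satisfies
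\[
\P(\CE)+\Q(\CE;I<y+1)\lesssim m\,e^{-cy^{2/3}}\;.
\]
\end{lemma}

\begin{proof}
For $j\le m$ we have $N_j(\Ups_j)\le N_m(\Ups_b)+\Delta_{j,b}$. So on $\CE$, one of the following occurs for some integer $j\in[1,m]$:
\begin{enumerate}[(i)]
\item $B_j\le-y/2$ and $N_j(\Ups_j)<2y^{1/3}$;
\item $|B_r-B_j|>y/2$ for some $r\le m$ with $|r-j|\le1$;
\item $\Delta_{j,b}>y^{1/3}$.
\end{enumerate}
Lemma~\ref{lm:reg} handles (iii) under both measures. The union $\CE'$ of the events (i) and (ii) satisfies $\P(\CE')\lesssim me^{-cy}$ by Lemma~\ref{lm:rank}. It depends only on $Z$ and $B|_{[0,m]}$. Thus (B1) and the Cauchy--Schwarz inequality give $\Q(\CE';I<y+1)\le(\sqrt m+y+1)\,\P(\CE')^{1/2}$, which suffices.
\end{proof}

\begin{proposition}\label{pr:UI}
Fix $p>0$. For all integers $y\ge0$ and all $y^{40}\le k\le b\le\infty$,
\[
\Q\bigl[e^{-pN_k(\Ups_b)};\lfloor I\rfloor=y\bigr]\lesssim(1+y)^{-9}\;.
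\]
In particular, $\Q[e^{-pN_\infty(\Ups)}]<\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:Delta} and Lemma~\ref{lm:reg},
\begin{equation}\label{eq:L2}
\Q\bigl[e^{-2pN_k(\Ups_b)};I<y+1\bigr]\lesssim y+1\;,
\end{equation}
which settles the case $y=0$. Let $y\ge1$ and $m=y^{40}$. The event $\{N_k(\Ups_b)\ge y^{1/3}\}$ contributes at most $e^{-py^{1/3}}$. On the rest of $\{\lfloor I\rfloor=y\}$, either the event $\CE$ of Lemma~\ref{lm:dip} occurs or $\inf_{r\ge m}B_r\le-y$. By that lemma, and by (B4) with $\rho=y+1$ and $a=1$, this part has $\Q$-measure
\[
\lesssim m\,e^{-cy^{2/3}}+(y+1)m^{-1/2}\lesssim y^{-19}\;.
\]
By \eqref{eq:L2} and the Cauchy--Schwarz inequality, it contributes $O(y^{-9})$.
\end{proof}

\subsection{Asymptotic formulas}

\begin{proposition}\label{pr:asy}
Let $\Phi:C(\R^d)\times\R\to\R$ be bounded and measurable, and zero when its second argument exceeds some $\lambda_0$. Suppose that $\Phi$ is continuous at $(\Ups,M(\Ups))$, $\Q$-almost everywhere. Then, both for $\Xi_b=\Ups_b$ and for $\Xi_b=\Ups$,
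\[
\lim_{b\to\infty}\sqrt b\,\E\bigl[\Phi(\Xi_b,M_b(\Xi_b))\bigr]=\alpha\,\Q\bigl[\Phi(\Ups,M(\Ups))\bigr]\;.
\]
\end{proposition}

\begin{proof}
Under $\P$, the field $\Ups$ has the law of $\Ups_b+\Ups'(e^{-b}\cdot)$, where $\Ups'$ is an independent copy of $\Ups$. In both cases we may thus take $\Xi_b=\Ups_b+g_b$, with $|g_b(x)|\le e^{-b}|x|\Delta'$ on $\B_b$. Here $\Delta'$ has Gaussian tails, and $(g_b,\Delta')$ is independent of $(B,Z)$ and keeps its law when that of $B$ changes. The variable $\Phi_b=\Phi(\Xi_b,M_b(\Xi_b))$ vanishes unless $N_b(\Ups_b)\le\lambda_0+\Delta'$.

\textbf{Step 1: change of measure.} Let $\rho=\lfloor b^{1/40}\rfloor$. By Lemma~\ref{lm:dip} with $y=\rho$ and $m=b$, and by the tail bound on $\Delta'$, the probability that $\Phi_b\ne0$ and $\min_{[0,b]}B\le-\rho$ decays faster than any power of $b$. So (B1) gives
\begin{equation}\label{eq:toQ}
\sqrt b\,\E[\Phi_b]=\Q[\Phi_bR_b;I<\rho]+o(1)\;,\qquad R_b=\frac{\sqrt b}{B_b+\rho}\;.
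\end{equation}

\textbf{Step 2: deep minima.} For an integer $y<\rho$, (B4) gives $\Q[R_b^2;I<y+1]\le y+1$. Also $|\Phi_b|\lesssim e^{\Delta'-N_b(\Ups_b)}$. By the Cauchy--Schwarz inequality and Proposition~\ref{pr:UI}, the event $\{\lfloor I\rfloor=y\}$ contributes $O((1+y)^{-4})$ to \eqref{eq:toQ}. For an integer $L\ge1$, the event $\{I\ge L\}$ therefore contributes $O(L^{-3})$, uniformly in $b$.

\textbf{Step 3: the limit under $\P^L$.} On $\B_b$ we have $|\Xi_b(x)-\Ups(x)|\le e^{-b}|x|(\Delta_{b,\infty}+\Delta')$, and $\Ups$ tends to $-\infty$ at infinity. Hence $(\Xi_b,M_b(\Xi_b))\to(\Ups,M(\Ups))$ in probability, and so $\Phi_b\to\Phi(\Ups,M(\Ups))$ in probability. Next, $\omega_b/\sqrt b$ converges in law to a standard Gaussian vector $\xi$ in $\R^3$, and it is asymptotically independent of any fixed random variable. Since $\rho=o(\sqrt b)$, $R_b$ is bounded in $L^2$, and $\E[|\xi|^{-1}]=\alpha$, we obtain
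\[
\Q[\Phi_bR_b;I<L]\to\alpha\,\Q[\Phi(\Ups,M(\Ups));I<L]\;.
\]
It remains to let $L\to\infty$. The integrand on the right is $\Q$-integrable by Proposition~\ref{pr:UI}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:A} and~\ref{th:B}]
Proposition~\ref{pr:UI} and \eqref{eq:N} give $c_{\star,\lambda}<\infty$. Write $\Ups=\Ups^\circ-B_1\fa_1$, where $\Ups^\circ$ is a function of $Z$ and of the path $r\mapsto B_r-(r\wedge1)B_1$. By \eqref{eq:product}, $\Q$ is the product of a standard Gaussian law for $B_1$ and a $\sigma$-finite measure for these other variables.

We have $\fa_1(x)>0$ for $x\ne0$, since otherwise $\K$ would be periodic. Moreover, $\Ups^\circ$ vanishes at $0$ and tends to $-\infty$ at infinity. So the function $z\mapsto M(\Ups^\circ-z\fa_1)$ is strictly decreasing as long as it is positive, and tends to $0$ as $z\to\infty$. Fubini's theorem now shows that $c_{\star,\lambda}>0$ and that $\Q(M(\Ups)=\lambda)=0$.

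We may therefore apply Proposition~\ref{pr:asy} to $(\phi,m)\mapsto\Phi(\phi)\one_{\{m\le\lambda\}}$. This proves everything except the last formula of Theorem~\ref{th:B}. For that formula, repeat the proof of Proposition~\ref{pr:asy} with the weight $B_b\one_{\{b^{1/6}\le B_b\le b^{5/6}\}}$ in place of $\sqrt b$. Then $0\le R_b\le1$, and $R_b\to1$ in $\P^L$-probability.
\end{proof}

\section{Rerooting and independence from the threshold}\label{sec:shift}

In this section we express $\Q$ in terms of $\Psi$. The following identity is used under $\P$ in \cite[Section~5.2]{BH}. It is an analogue of the time change formula of extreme value theory \cite{BS}, and the inversion that follows it is of a kind familiar from Palm theory; see \cite{Pla}.

\begin{lemma}\label{lm:shift}
For $x\in\R^d$ and measurable $\Phi\ge0$, we have $\Q[\Phi(\tau_x\Ups)e^{\gc\Ups(x)}]=\Q[\Phi(\Ups)]$.
\end{lemma}

\begin{proof}
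For finite $b$, \eqref{eq:tilt} and the stationarity of $G_b$ give
\[
\E\bigl[\Phi(\tau_x\Ups_b)e^{\gc\Ups_b(x)}\bigr]=\E\bigl[\Phi(\tau_xG_b)e^{\gc G_b(x)-bd}\bigr]=\E[\Phi(\Ups_b)]\;.
\]
Since $e^{\gc\Ups_b(x)}$ is bounded in $L^2$, this identity between laws persists for $\Ups$. We apply it to $\phi\mapsto\Phi_0(\phi)\chi(M_b(\phi))$. Here $\Phi_0\ge0$ is bounded, continuous, and zero when $|\phi(-x)|$ is large, while $\chi\ge0$ is bounded, continuous, non-increasing and eventually zero. For large $b$,
\[
M_{b-1}(\Ups)\le M_b(\tau_x\Ups)+\Ups(x)\le M_{b+1}(\Ups)\;.
\]
As $\tau_x\Ups(-x)=-\Ups(x)$, only bounded values of $\Ups(x)$ contribute. Proposition~\ref{pr:asy} thus applies to the two resulting bounds, with the same limit, and yields
\[
\Q\bigl[\Phi_0(\tau_x\Ups)\,\chi(M(\tau_x\Ups))\,e^{\gc\Ups(x)}\bigr]=\Q\bigl[\Phi_0(\Ups)\,\chi(M(\Ups))\bigr]\;.
\]
Monotone convergence removes the support condition on $\Phi_0$. Both sides then define finite measures, so the identity holds for all measurable $\Phi_0\ge0$. Finally, let $\chi\uparrow1$.
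\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:Psi}]
Define a measure by $\Pi_\lambda[\Phi]=\Q[\Phi(\Ups^\star)/V_\lambda(\Ups^\star);M(\Ups)\le\lambda]$. By \eqref{eq:Psi}, the law of $\Psi$ is $\Pi_\lambda$ normalised. We claim that, for all measurable $\Phi\ge0$,
\begin{equation}\label{eq:inv}
\Q[\Phi(\Ups)]=\int\Pi_\lambda(d\psi)\int_{\R^d}\Phi(\tau_x\psi)\,e^{\gc\psi(x)}\,dx\;.
\end{equation}
Put $g(\phi)=e^{-\gc M(\phi)}\one_{\{M(\phi)\le\lambda\}}/V_\lambda(\phi^\star)$. Since $(\tau_x\phi)^\star=\phi^\star$ and $M(\tau_x\phi)=M(\phi)-\phi(x)$, we have $\int g(\tau_{-x}\phi)\,dx=1$. Translating $x$ by $x_\star(\Ups)$ and then using Lemma~\ref{lm:shift}, we find that the right-hand side of \eqref{eq:inv} equals
\[
\int\Q\bigl[\Phi(\tau_x\Ups)\,e^{\gc\Ups(x)}g(\Ups)\bigr]\,dx=\int\Q\bigl[\Phi(\Ups)\,g(\tau_{-x}\Ups)\bigr]\,dx=\Q[\Phi(\Ups)]\;.
\]
This proves \eqref{eq:inv}, and in particular $\Pi_\lambda\ne0$. We now make three choices of $\Phi$.

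First, $\Phi(\phi)=\Phi_0(\phi^\star)\one_{\{M(\phi)\le\lambda'\}}/V_{\lambda'}(\phi^\star)$ gives $\Pi_{\lambda'}[\Phi_0]=\Pi_\lambda[\Phi_0]$. So $\Pi=\Pi_\lambda$ does not depend on $\lambda$.

Second, $\Phi=e^{\gc M}\one_{\{x_\star\in\B_0\}}$ gives $|\B_0|\,\Pi[1]=\Q[e^{\gc M(\Ups)};x_\star(\Ups)\in\B_0]$. On this event $N_\infty(\Ups)\le M(\Ups)\le\Delta_{0,\infty}$. By the Cauchy--Schwarz inequality on each set $\{\lfloor I\rfloor=y\}$, Lemma~\ref{lm:reg} and Proposition~\ref{pr:UI},
\[
|\B_0|\,\Pi[1]\le\Q\bigl[e^{(\gc+1)\Delta_{0,\infty}}e^{-N_\infty(\Ups)}\bigr]\lesssim\sum_{y\ge0}(1+y)^{-4}<\infty\;.
\]

Third, $\Phi=\one_{\{M\le\lambda\}}$ gives $c_{\star,\lambda}=\Pi[1]\,\E[V_\lambda(\Psi)]$. Hence
\begin{equation}\label{eq:astar}
a_\star=\alpha\,\Pi[1]/\gamma\;,
\end{equation}
which is positive, finite and independent of $\lambda$.
\end{proof}

The next formula will identify the limit in Theorem~\ref{th:C}.

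\begin{lemma}\label{lm:const}
Let $F=\sum_ic_ie^{\gamma W_i}$ with constants $c_i\ge0$, and let $\CZ(\phi)=\int Fe^{\gamma\phi}$. With $\Q$ including the expectation over $W$,
\[
\alpha\int_0^1\!\!\int_\R e^{(\gamma-\gc)h}\,\Q\bigl[F(0)\exp\bigl(-\theta e^{\gamma h}\CZ(\Ups)\bigr)\bigr]\,dh\,d\theta=\beta a_\star\,\E[\CZ(\Psi)^\kappa]<\infty\;.
\]
\end{lemma}

\begin{proof}
We may assume that some $c_i>0$. Then $0<\CZ(\Ups)<\infty$ almost everywhere, by Lemma~\ref{lm:decay} and (W4). Integrating in $h$ and $\theta$ turns the left-hand side into $(\alpha\beta/\gamma)\,\Q[F(0)\CZ(\Ups)^{\kappa-1}]$. By the stationarity of $F$, for fixed $x$ and $\psi$ the pair $(F(0),\CZ(\tau_x\psi))$ has the law of $(F(x),e^{-\gamma\psi(x)}\CZ(\psi))$. Since $\gc+\gamma(1-\kappa)=\gamma$, formula \eqref{eq:inv} gives
\[
\Q[F(0)\CZ(\Ups)^{\kappa-1}]=\Pi[1]\,\E\Bigl[\CZ(\Psi)^{\kappa-1}\int F(x)e^{\gamma\Psi(x)}\,dx\Bigr]=\Pi[1]\,\E[\CZ(\Psi)^\kappa]\;.
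\]
The identity now follows from \eqref{eq:astar}. For $F=1$, the left-hand side of the last display is finite by \eqref{eq:N} and Proposition~\ref{pr:UI}. The general case follows from Jensen's inequality in $W$.
\end{proof}

\section{The joint Laplace functional}\label{sec:laplace}

We introduce a truncation, compute a first moment, and deduce the limit of the conditional Laplace transform. Theorem~\ref{th:C} follows at once.

\subsection{Setup and truncation}
Fix non-negative $f_1,\dots,f_n\in C_c(\R^d)$, a cube $D$ containing their supports, and fields satisfying Assumption~\ref{as:W}. For large $t$, set
\[
b=\lfloor t-t^{9/10}\rfloor\;,\qquad s=t-b\;,\qquad\ell=\tfrac3{2\gc}\log t\;,\qquad H=\ell-S_t\;.
\]
Then $\mu_{\gamma,t}$ has density $e^{\gamma H+td}$. We write $m_s=S_se^{-\gc S_s+sd}$ for the density of $\mu_{\gc,s}$, and $\E_s=\E[\,\cdot\mid\CF_s]$. For an integer $L\ge1$, define
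\begin{align*}
\CG&=\Bigl\{x\in D:\ t^{2/5}\le S_s(x)\le t^{12/25},\ \sup_{|z-x|\le e^{1-s}}|\nabla X_s(z)|\le e^s\log t\Bigr\}\;,\\
\Gamma_L&=\bigl\{x\in\CG:\ |H(x)|\le L,\ \ S_r(x)>S_t(x)-L\text{ for all }r\in[s,t]\bigr\}\;.
\end{align*}
The set $\CG$ is $\CF_s$-measurable. The following result, proved in Section~\ref{sec:trunc}, says that little is lost by restricting to these sets.

\begin{proposition}\label{pr:trunc}
\begin{enumerate}[(a)]
\item As $t\to\infty$, the variables $\int_D|m_s|$ are tight and $\int_{D\setminus\CG}|m_s|\to0$ in probability.
\item For every $\eps>0$, we have $\lim_{L\to\infty}\limsup_{t\to\infty}\P(\mu_{\gamma,t}(D\setminus\Gamma_L)>\eps)=0$.
\end{enumerate}
\end{proposition}

For $x\in D$, put $\Xi_x=X_t(x+e^{-t}\cdot)-X_t(x)$ and $g_x=X_s(x+e^{-t}\cdot)-X_s(x)$. Then
\begin{equation}\label{eq:g}
|g_x(y)|\le e^{-b}|y|\log t\qquad\text{for }x\in\CG,\ y\in\B_{b+1}\;.
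\end{equation}
In the rest of this section, $o(1)$ denotes a quantity bounded by a deterministic function of $t$ that tends to zero and does not depend on $x\in\CG$.

\begin{lemma}\label{lm:palm}
Fix $L$. For $x\in\CG$ and uniformly over measurable $\Phi\ge0$,
\begin{multline*}
\E_s\bigl[e^{\gamma H(x)+td}\,\one_{\{x\in\Gamma_L\}}\Phi(H(x),\Xi_x)\bigr]\\
=(1+o(1))\,\alpha L\,m_s(x)\int_{-L}^Le^{(\gamma-\gc)h}\,\E_b^{L,v}\bigl[\Phi(h,\Ups_b+g_x)\bigr]\,dh\;,
\end{multline*}
where $v=L+S_s(x)-\ell+h$, and $g_x$ is held fixed in the expectation on the right.
\end{lemma}

\begin{proof}
Apply \eqref{eq:zoom} and \eqref{eq:tilt} to the scales between $s$ and $t$. The path $(S_{t-r}(x)-S_t(x))_{r\le b}$ becomes $B$, the field $\Xi_x$ becomes $\Ups_b+g_x$, and $H(x)$ becomes $h=\ell-S_s(x)+B_b$. The inverse of the tilting density is $e^{-\gc B_b-bd}=t^{3/2}e^{-\gc h-\gc S_s(x)-bd}$. The left-hand side therefore equals
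\[
t^{3/2}e^{-\gc S_s(x)+sd}\;\E\Bigl[e^{(\gamma-\gc)h}\Phi(h,\Ups_b+g_x)\,;\,|h|\le L,\ \min_{[0,b]}B>-L\Bigr]\;.
\]
Now condition on $h$ and use (B2). Since $v\sim S_s(x)$, $v^2=o(b)$ and $b\sim t$, we have $\fp_b(L,v)=(1+o(1))\,\alpha LS_s(x)\,t^{-3/2}$.
\end{proof}

\subsection{A differential equation}
Define
\[
U(A)=\sum_i\int_Af_i\,e^{\gamma W_{i,t}}\,d\mu_{\gamma,t}\;,\qquad U=U(\R^d)\;,\qquad T(x)=\E\Bigl[\Bigl(\sum_if_i(x)\mathbf Z_i\Bigr)^\kappa\Bigr]\;.
\]
The function $T$ is bounded by Lemma~\ref{lm:const}.

\begin{proposition}\label{pr:laplace}
As $t\to\infty$, we have $\E_s[e^{-U}]\to\exp(-\beta a_\star\,\mu_{\gc}(T))$ in probability.
\end{proposition}

\begin{proof}
Fix integers $L\ge1$ and $k\ge2$, and let $\CL(\theta)=\E_s[e^{-\theta U}]$ for $\theta\in[0,1]$. For $x\in\CG$, put
\[
u(x)=\sum_if_i(x)e^{\gamma W_{i,t}(x)}\,e^{\gamma H(x)+td}\,\one_{\{x\in\Gamma_L\}}\;,\qquad F_x=\sum_if_i(x)e^{\gamma W_i}\;.
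\]
Then, for $\theta>0$,
\begin{equation}\label{eq:deriv}
-\CL'(\theta)=\int_\CG\E_s\bigl[u(x)e^{-\theta U}\bigr]\,dx+\E_s\bigl[U(D\setminus\Gamma_L)\,e^{-\theta U}\bigr]\;.
\end{equation}
Given $x\in\CG$, we split $U=U_1+U_2+U_3$ into the contributions of $x+e^{-t}\B_k$, of $x+e^{-t}(\B_{b+1}\setminus\B_k)$, and of the rest of space. The field $W_t(x+e^{-t}\cdot)$ has the law of $W$ and is independent of $\CF_t$, so Lemma~\ref{lm:palm} can be applied conditionally on it. All estimates below are uniform in $x\in\CG$ and $\theta\in[0,1]$.

\textbf{Step 1: the near part.} Since $v=o(\sqrt b)$, the law of $B$ on any fixed interval $[0,j]$ under $\P_b^{L,v}$ converges in total variation to its law under $\P^L$, uniformly in $v$. For $j\ge k$ we have $|\Ups_b-\Ups_j|\le e^{k-j}\Delta_{j,b}$ on $\B_k$. By Lemma~\ref{lm:reg} and \eqref{eq:g}, the restriction of $\Ups_b+g_x$ to $\B_k$ thus converges in law to that of $\Ups$ under $\P^L$. Lemma~\ref{lm:palm}, the uniform continuity of the $f_i$ and (W4) now give
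\begin{equation}\label{eq:near}
\E_s\bigl[u(x)e^{-\theta U_1}\bigr]=m_s(x)\bigl(J_{L,k}(\theta,x)+o(1)\bigr)\;,
\end{equation}
where
\[
J_{L,k}(\theta,x)=\alpha\int_{-L}^Le^{(\gamma-\gc)h}\,\Q\Bigl[F_x(0)\exp\Bigl(-\theta e^{\gamma h}\int_{\B_k}F_xe^{\gamma\Ups}\Bigr);I<L\Bigr]\,dh\;.
\]
This function is continuous, vanishes for $x\notin D$, and is bounded uniformly in $k$.

\textbf{Step 2: the intermediate part.} For large $t$, \eqref{eq:g} gives $|g_x|\le\frac12(\log j)^2$ on $\A_j$ for all $2\le j\le b$. By Lemma~\ref{lm:decay} and \eqref{eq:Sigma}, with $\P_b^{L,v}$-probability at least $1-Ck^{-1/6}$,
\[
\int_{\B_{b+1}\setminus\B_k}e^{\gamma(\Ups_b+g_x)}\le\sum_{j\ge k}e^{-\gamma(\log j)^2/2}\;.
\]
Insert the independent weight $\bar F=\sum_i\|f_i\|_\infty e^{\gamma W_i}$ in this integral. By (W4) and Markov's inequality, the result still tends to $0$ in probability as $k\to\infty$, uniformly in large $t$. Since $\bar F(0)$ is integrable, Lemma~\ref{lm:palm} gives, for large $t$,
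\begin{equation}\label{eq:mid}
\E_s[u(x)(1\wedge U_2)]\le\eps_k\,m_s(x)\;,
\end{equation}
where $\eps_k$ is deterministic and tends to $0$ as $k\to\infty$ with $L$ fixed.

\textbf{Step 3: the far part.} The regions defining $U_1$ and $U_3$ are at distance at least $e^{1-s}-e^{k-t}>e^{-s}$. By (W1), (W3) and the finite range of $(X_{s,r})_{r\ge s}$, the variable $U_3$ is independent of $(u(x),U_1)$ given $\CF_s$. On $x+e^{-t}\B_{b+1}$ we have $H\le\ell-t^{2/5}+e\log t+X_{s,t}-\gc b$. Jensen's inequality in $W$, \eqref{eq:Sigma} and Lemma~\ref{lm:crude} then give
\begin{equation}\label{eq:far}
0\le\E_s[e^{-\theta U_3}]-\CL(\theta)\le\E_s[(U_1+U_2)^\kappa]\lesssim e^{\gc(\ell-t^{2/5}+e\log t)}=o(1)\;.
\end{equation}

\textbf{Step 4: solving the equation.} We drop $U_2$ using \eqref{eq:mid}, factorise, and apply \eqref{eq:near} and \eqref{eq:far}. This gives
\[
\bigl|\E_s[u(x)e^{-\theta U}]-m_s(x)J_{L,k}(\theta,x)\,\CL(\theta)\bigr|\le(\eps_k+o(1))\,m_s(x)\;.
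\]
Let $\Lambda(\theta)=\int_\CG J_{L,k}(\theta,x)m_s(x)\,dx\ge0$. We integrate the derivative of $\CL(\theta)\exp(-\int_\theta^1\Lambda)$ over $[0,1]$. By \eqref{eq:deriv}, and since $\int_0^1ze^{-\theta U}d\theta\le1\wedge z$ for $0\le z\le U$,
\begin{equation}\label{eq:ode}
\Bigl|\CL(1)-e^{-\int_0^1\Lambda}\Bigr|\le\int_0^1|\CL'+\Lambda\CL|\,d\theta\le\E_s[1\wedge U(D\setminus\Gamma_L)]+(\eps_k+o(1))\int_D|m_s|\;.
\end{equation}
Now let $t\to\infty$, then $k\to\infty$, and then $L\to\infty$. By Jensen's inequality given $\CF_t$, we have $\E[1\wedge U(D\setminus\Gamma_L)]\le\E[1\wedge C\mu_{\gamma,t}(D\setminus\Gamma_L)]$. So the right-hand side of \eqref{eq:ode} tends to $0$ in probability, by Proposition~\ref{pr:trunc}. By Theorem~\ref{th:crit} and Proposition~\ref{pr:trunc}(a), as $t\to\infty$,
\[
\int_0^1\Lambda(\theta)\,d\theta\to\int\!\!\int_0^1J_{L,k}(\theta,x)\,d\theta\,\mu_{\gc}(dx)\qquad\text{in probability}\;.
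\]
By dominated convergence in $k$, monotone convergence in $L$ and Lemma~\ref{lm:const}, the last integral tends to $\beta a_\star\,\mu_{\gc}(T)$.
\end{proof}

\subsection{Stable convergence}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Let $A\in\CF_\infty$. Since $\E_s[\one_A]\to\one_A$ in $L^1$, Proposition~\ref{pr:laplace} gives
\[
\E[e^{-U};A]\to\E\bigl[\exp(-\beta a_\star\,\mu_{\gc}(T));A\bigr]\;.
\]
We have $\int_0^\infty(1-e^{-wz})w^{-1-\kappa}dw=\beta z^\kappa$ for $z\ge0$. So, by Campbell's formula, $\exp(-\beta a_\star\mu_{\gc}(T))$ is the conditional Laplace functional of the claimed limit at $(f_i)_{i\le n}$, given $\CF_\infty$. Convergence of Laplace functionals on non-negative $C_c$ functions implies convergence in law for the vague topology \cite[Theorem~4.11]{Kal}. We thus have convergence in law under $\P(\,\cdot\mid A)$ for every $A\in\CF_\infty$ of positive probability, which is stable convergence.
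\end{proof}

\section{Proof of Proposition~\ref{pr:trunc}}\label{sec:trunc}

Both parts are first moment computations on the event
\[
\Omega_q=\{S_r(x)>-q\text{ for all }r\ge0,\ x\in D\}\;.
\]
By Theorem~\ref{th:crit}, $\P(\Omega_q)\to1$ as $q\to\infty$. We may therefore fix $q>0$ and work on $\Omega_q$.

\subsection{The critical measure}

Fix $x\in D$ and tilt by $e^{-\gc S_s(x)+sd}$. Under the new law $\tilde\P$, the process $S=(S_r(x))_{r\le s}$ is a standard Brownian motion. By \eqref{eq:zoom} and \eqref{eq:tilt}, the gradient condition in the definition of $\CG$ becomes $\Delta_{0,s}\le\log t$. By (B1),
\[
\E[|m_s(x)|;\Omega_q]\le\tilde\E[|S_s|;\min S>-q]\le2q\;,
\]
which gives tightness. By (B2), the event $\{S_s<t^{2/5}\}$ contributes $O(t^{6/5}s^{-3/2})=O(t^{-3/20})$ to this expectation. The events $\{S_s>t^{12/25}\}$ and $\{\Delta_{0,s}>\log t\}$ have $\tilde\P$-probability smaller than any power of $t$. By the Cauchy--Schwarz inequality, their contributions also vanish. Integrating over $x\in D$ proves (a).

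\subsection{The supercritical measure}

Write $\mu=\mu_{\gamma,t}$ and $Y_L=\mu(D\setminus\Gamma_L)/(1+\mu(D))$. In Steps~1--3 we show that
\begin{equation}\label{eq:Y}
\lim_{L\to\infty}\limsup_{t\to\infty}\P(Y_L>\eps)=0\qquad\text{for all }\eps>0\;.
\end{equation}
The denominator will supply the factor $e^{-pN}$ needed to apply Proposition~\ref{pr:UI}.

\textbf{Step 1: the boundary.} Let $D^\circ$ be the set of points of $D$ at distance at least $e^{-t/2}$ from $\partial D$. The set $e^t(D\setminus D^\circ)$ meets $O(e^{td-t/2})$ cells. By \eqref{eq:Sigma} and Lemma~\ref{lm:crude}, $\E[\mu(D\setminus D^\circ)^\kappa]\lesssim t^{3/2}e^{-t/2}$. We may therefore replace $D$ by $D^\circ$ in the numerator of $Y_L$.

\textbf{Step 2: reduction to a bridge.} For $x\in D^\circ$, \eqref{eq:N} gives $\mu(D)\ge|\B_0|e^{\gamma(H(x)+N_{t/4}(\Xi_x))}$. Apply \eqref{eq:zoom} and \eqref{eq:tilt} to all scales up to $t$. Then $S_{t-r}(x)$ becomes $B_r-B_t$, the field $\Xi_x$ becomes $\Ups_t$, and $H(x)$ becomes $h=\ell+B_t$. The event $\Omega_q$ forces $\min_{[0,t]}B>-\rho$, where $\rho=q+\ell-h$. The event $\{x\in\Gamma_L\}$ becomes
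\[
\CE_L=\Bigl\{t^{2/5}\le B_b-B_t\le t^{12/25},\ \ \Delta_{b,t}\le\log t,\ \ |h|\le L,\ \ \min_{[0,b]}B>-L\Bigr\}\;.
\]
Writing $N=N_{t/4}(\Ups_t)$, we obtain
\begin{equation}\label{eq:first}
\E\Bigl[\frac{\mu(D^\circ\setminus\Gamma_L)}{1+\mu(D)};\Omega_q\Bigr]\lesssim t^{3/2}\,\E\Bigl[\frac{e^{(\gamma-\gc)h}}{1+e^{\gamma(h+N)}}\,;\,\min_{[0,t]}B>-\rho,\ \CE_L^c\Bigr]\;.
\end{equation}
Let $p=\gamma$ if $h\ge0$, and $p=(\gamma-\gc)/2$ if $h<0$. Since $1+z\ge z^{p/\gamma}$, the fraction on the right is at most $e^{-\delta|h|}e^{-pN}$, with $\delta=\gc\wedge\frac{\gamma-\gc}2$. By \eqref{eq:Delta} and Lemma~\ref{lm:reg}, the event $\{|h|>(\log t)^2\}$ contributes $o(1)$. Conditioning on $h$ and using $\fp_t(\rho,q)\lesssim\rho\,t^{-3/2}$ from (B2), we bound \eqref{eq:first} by
\begin{equation}\label{eq:bridge}
C\int_{\{|h|\le(\log t)^2,\ \rho>0\}}e^{-\delta|h|}\,\rho\,\E_t^{\rho,q}\bigl[e^{-pN};\CE_L^c\bigr]\,dh+o(1)\;.
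\end{equation}

\textbf{Step 3: comparison with $\Q$.} In \eqref{eq:bridge} we have $\rho\le2(\log t)^2$ for large $t$. Under $\P_t^{\rho,q}$, each of the following events has probability $O(t^{-3/20})$.
\begin{enumerate}[(i)]
\item $B_b-B_t\notin[t^{2/5},t^{12/25}]$. Indeed $B_b-B_t=|\omega_b|-q$, and given $\omega_t$ the vector $\omega_b$ is Gaussian, with mean $O((\log t)^2)$ and coordinate variance $sb/t\sim t^{9/10}$. We use (B5) and the Gaussian tail bound.
\item $\min_{[t/2,b]}B\le0$. This means that the reversed bridge has norm at most $\rho$ at some time in $[s,t/2]$. By (B3) and (B4), this has probability $O(\rho/\sqrt s)$.
\item $\Delta_{b,t}>\log t$ or $\Delta_{t/2,t}>e^{t/4}$. This follows from Lemma~\ref{lm:reg}.
\end{enumerate}
As $e^{-pN}\le e^{p\Delta_{0,t}}$ is bounded in $L^2$, these events contribute $O((\log t)^2t^{-3/40})$ to \eqref{eq:bridge}.

Outside these events, $N\ge N'-1$ by \eqref{eq:Delta}, where $N'=N_{t/4}(\Ups_{t/2})$. Moreover, $\CE_L^c$ then implies $|h|>L$ or $\min_{[0,t/2]}B\le-L$. For fixed $h$, only $Z$ and the first half of the bridge are now involved. By (B3) and Proposition~\ref{pr:UI}, which applies because $\rho^{40}\le t/4$, every integer $y\ge0$ satisfies
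\[
\rho\,\E_t^{\rho,q}\Bigl[e^{-pN'};\min_{[0,t/2]}B\le-y\Bigr]\lesssim\Q\bigl[e^{-pN'};y\le I<\rho\bigr]\lesssim(1+y)^{-8}\;.
\]
We use this with $y=L$ when $|h|\le L$, and with $y=0$ otherwise. It shows that \eqref{eq:bridge} is at most $C(L^{-8}+e^{-\delta L})+o(1)$, with $C$ independent of $L$. This proves \eqref{eq:Y}.

\textbf{Step 4: removing the denominator.} For fixed $L$, Lemma~\ref{lm:palm} with $\Phi=1$ gives $\E_s[\mu(\Gamma_L)]\le C_L\int_D|m_s|$. So $\mu(\Gamma_L)$ is tight as $t\to\infty$, by part (a). On $\{Y_L\le\frac12\}$ we have $\mu(D)\le1+2\mu(\Gamma_L)$. By \eqref{eq:Y}, $\mu(D)$ is therefore tight as well. Since $\mu(D\setminus\Gamma_L)=Y_L(1+\mu(D))$, part (b) follows from \eqref{eq:Y}. \qed

\end{document}
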